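\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,framed}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tempeuler}{\textnormal{\textsc{TempEuler}}}
\newcommand{\starexp}{\textnormal{\textsc{StarExp}}}
\newcommand{\sat}{\textnormal{3-\textsc{Sat}}}

\title{A one-step hardness proof for temporal Euler circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bumpus and Meeks proved that recognizing temporally Eulerian graphs is NP-complete, even when the underlying graph is highly restricted and no edge is active more than three times. Their proof passes through the exploration of temporal stars. We give a direct reduction from \sat{} which is specified by a single word, and in which the value of a variable is the direction in which one edge is crossed. It yields path-width $2$, feedback vertex number $1$ and vertex cover number $2$ simultaneously. We also lower the number of times per edge to two, which is optimal, and include short proofs of their results on four-time stars and on Euler circuits at bounded interval-membership-width.
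\end{abstract}

\section{Introduction}

In many networks a connection can be used only at certain times. Such networks are modeled by \emph{temporal graphs}~\cite{KKK}, and problems that are easy on static graphs often become hard on them (see the survey~\cite{Meeks}). The search for an Euler circuit is a basic example. In a static graph it suffices to check degrees and connectivity. By contrast, the main theorem of Bumpus and Meeks~\cite{BM} states that it is NP-complete to decide whether a temporal graph has an Euler circuit that respects time, even if each edge is active at most three times and the underlying graph consists of triangles sharing a vertex.

Their proof goes by way of temporal stars. Akrida, Mertzios and Spirakis~\cite{AMS} had shown that exploring a star is NP-complete with six times per edge. Bumpus and Meeks improve six to four by a reduction from $3$-\textsc{Coloring}, with explicit time labels and a case analysis of conflicts between visits. A second reduction turns the edges of the star into triangles and saves one time per edge. A third gives hardness at vertex cover number $2$, with four times per edge. Lai, Liyanage, Zhu and Zou~\cite{LLZZ} later obtained the star result in the language of letter-duplicated subsequences, from a restricted form of satisfiability.

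Here we show that the main theorem needs no stars, and no intermediate problem of any kind. Offering a clause three separate opportunities to be visited costs six times on an edge of a star, but only three times on each edge of a cycle. So we use one cycle for each clause and one for each variable. The cycle of a variable can be traversed in either direction, and the direction decides which of its two literals may serve clauses. This single construction replaces both chains of reductions for Euler circuits in~\cite{BM}. It involves no arithmetic on times, and it reaches vertex cover number $2$ with three times per edge.

The general plan of letting variables block time slots needed by clauses is not ours. It occurs in~\cite{AMS}, and in Marino and Silva's hardness proof for temporal walks that cover all edges with repetitions allowed~\cite{MS}. Hanging cycles on a common vertex and using two hubs both come from~\cite{BM}, and reductions are written as words in~\cite{LLZZ}. Our contribution is the variable gadget that makes this plan work directly for Euler circuits, together with a further gadget that needs only two times per edge.

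\textbf{Outline.} Section~\ref{sec:notation} gives the definitions. The main theorem is Theorem~\ref{thm:main}, whose proof uses only the NP-hardness of \sat. The rest of Section~\ref{sec:hardness} treats stars and the case of two times per edge. Section~\ref{sec:width} gives a short proof of the fixed-parameter algorithm for Euler circuits from~\cite{BM}, and Section~\ref{sec:discussion} concludes.

\section{Background and notation}\label{sec:notation}

A \emph{temporal graph} $(G,\tau)$ is a finite simple graph $G$ together with a finite set $\tau(e)$ of positive integers for each edge $e$, the times at which $e$ is \emph{active}. The largest of these times is the \emph{lifetime} $\Lambda$. A \emph{temporal walk} is a walk $e_1\dots e_m$ in $G$ together with times $t_1<\dots<t_m$ such that $t_i\in\tau(e_i)$ for all $i$.

\begin{definition}
A temporal graph is \emph{temporally Eulerian} if some closed temporal walk, starting at any vertex, uses every edge exactly once. An \emph{exploration} of a temporal star is a closed temporal walk that starts at the center and visits every leaf.
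\end{definition}

\begin{framed}
\noindent $\tempeuler(k)$\\
\textbf{Input:} A temporal graph with at most $k$ times on each edge.\\
\textbf{Question:} Is it temporally Eulerian?
\end{framed}

\begin{framed}
\noindent $\starexp(k)$\\
\textbf{Input:} A temporal star with at most $k$ times on each edge.\\
\textbf{Question:} Does it have an exploration?
\end{framed}

Both problems are in NP, with the walk as certificate, and hardness for one value of $k$ implies hardness for all larger values. We reduce from the NP-complete problem \sat~\cite{GJ}: decide whether a conjunction $\varphi$ of clauses, each a disjunction of three literals, is satisfiable.

We specify times by a \emph{word} $W$ whose letters are edges of $G$: at time $t$, only the $t$-th letter of $W$ is active. The number of times of an edge is then its number of occurrences, and \emph{the temporal walks are exactly the walks of $G$ that occur as subsequences of $W$}. Products denote concatenation in any fixed order.

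\section{Hardness of temporal edge exploration}\label{sec:hardness}

We begin with the main theorem. Note that, for $N\ge2$, the complete bipartite graph $K_{2,N}$ has path-width $2$, feedback vertex number $1$ and vertex cover number $2$.

\begin{theorem}\label{thm:main}
For every $k\ge3$, $\tempeuler(k)$ is NP-complete. This holds when the underlying graph is required to be of the form $K_{2,N}$, and also when it is required to consist of triangles sharing one vertex.
\end{theorem}

\begin{proof}
Let $\varphi$ be an instance of \sat.

\textbf{The graph.} Take two vertices $a$ and $b$. For each variable or clause $z$, add vertices $u_z,v_z$ and the $4$-cycle with edges
\[
z_1=au_z,\qquad z_2=u_zb,\qquad z_3=bv_z,\qquad z_4=v_za .
\]
The resulting graph is of the form $K_{2,N}$.

\textbf{The times.} For a literal $\ell$, let $A(\ell)$ be the product of the words $C_1C_2C_3C_4$ over all clauses $C$ containing $\ell$. Put
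\[
W=\prod_{\text{variables }x} x_1\;A(x)\;x_4\,x_3\,x_2\,x_3\,x_4\;A(\bar x)\;x_1 .
\]
This word has linear length, and no edge occurs in it more than three times.

\textbf{Suppose $\varphi$ is satisfiable.} Fix a satisfying assignment and give each clause to one of its true literals. Let $A'(\ell)$ be the part of $A(\ell)$ formed by the clauses given to $\ell$. From the factor of $W$ belonging to $x$, select the subsequence
\[
A'(x)\;x_4x_3x_2x_1\quad\text{if $x$ is true},
\qquad
x_1x_2x_3x_4\;A'(\bar x)\quad\text{if $x$ is false}.
\]
Altogether this goes once around each of our $4$-cycles, always from $a$ to $a$. Hence it is an Euler circuit.

\textbf{Conversely, suppose an Euler circuit $K$ is a subsequence of $W$.} For each variable $x$, the circuit uses the unique occurrence of $x_2$. Declare $x$ true if $K$ crosses $x_2$ towards $u_x$, and false otherwise. The only other edge at $u_x$ is $x_1$. So if $x$ is true, then after $x_2$ the circuit either ends or continues with $x_1$; in both cases it uses no letter of $A(\bar x)$. Symmetrically, if $x$ is false, then $x_2$ is the first edge of $K$ or is immediately preceded by $x_1$, so $K$ uses no letter of $A(x)$. Thus $K$ takes letters from $A(\ell)$ only when $\ell$ is true. For each clause $C$, it takes the letter $C_1$ from $A(\ell)$ for some literal $\ell$ of $C$. Therefore $\varphi$ is satisfied.

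For the second class of graphs, let $z_1z_2z_3$ be a triangle from $a$ to $a$ on two new vertices, with $u_z$ between $z_1$ and $z_2$, and erase every letter with subscript $4$. The argument is unchanged.
\end{proof}

This completes the proof of the main theorem. Since it bypasses stars, we prove the star result of~\cite{BM} separately. We claim no new idea for it: the two kinds of edges play the same roles as in~\cite{BM} (see also~\cite{LLZZ}), and the encoding of \sat{} is the one in Karp's reduction to \textsc{Clique}~\cite{Karp}.

A \emph{position} of $\varphi$ is one occurrence of a literal in a clause, and a \emph{conflict} is an unordered pair of positions holding complementary literals. Clearly $\varphi$ is satisfiable if and only if one can choose a position in each clause so that no conflict has both its positions chosen. Call such a choice \emph{consistent}.

\begin{theorem}\label{thm:star}
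For every $k\ge4$, $\starexp(k)$ is NP-complete.
\end{theorem}

\begin{proof}
Take a star with one edge for each clause and one for each conflict. For a position $p$, let $B(p)$ be the product of the words $ee$ over all conflicts $e$ containing $p$. Put
\[
W=\prod_{\text{clauses }C=(p,q,r)} C\;B(p)\;C\;B(q)\;C\;B(r)\;C .
\]
Every edge occurs four times. An exploration is a subsequence of the form $e_1e_1e_2e_2\cdots$ containing every edge.

Given a consistent choice, give each conflict to one of its unchosen positions. For each chosen position $p$, select the two clause letters surrounding $B(p)$. For each unchosen position $p$, select from $B(p)$ the conflicts given to $p$. This is an exploration.

Conversely, for each clause $C$, an exploration contains $CC$ and so skips all of $B(p)$ for some position $p$ of $C$. Choose that position. A conflict with both positions chosen would never be traversed, so the choice is consistent.
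\end{proof}

We can now go below three times per edge. Bumpus and Meeks attribute the case $k=2$ to Marino and Silva~\cite{MS}. The theorem proved there concerns lifetime $2$ and walks that may cross many edges in one time step. We know of no earlier proof for strictly increasing times. The idea is to split the four times of a clause edge between the two edges at a vertex of degree two, and to add three vertices that bring the walk back to the correct hub.

\begin{theorem}\label{thm:two}
$\tempeuler(2)$ is NP-complete, even when the underlying graph is of the form $K_{2,N}$.
\end{theorem}

\begin{proof}
We may assume that $\varphi$ has at least two clauses. Take hubs $a$ and $b$, and join them both to two new vertices for each conflict and to four new vertices for each clause. For a new vertex $v$, write $v_a=av$ and $v_b=bv$. Then $v^+=v_av_b$ is a walk from $a$ to $b$, and $v^-=v_bv_a$ is its reverse.

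Each conflict determines a $4$-cycle, which we read as a word from $a$ to $a$. Let $B(p)$ now be the product of these words over the conflicts containing $p$. Let $W$ be the product, over all clauses $(p,q,r)$ with their own vertices $u,v,y,z$, of the factors
\[
u_a\;B(p)\;v^+\;u_b\;v^-\,y^-\;B(q)\;u_a\;B(r)\;y^+\;u_b\;z^- .
\]
No edge occurs more than twice.

Given a consistent choice, give each conflict to one of its unchosen positions, and let $B'(p)$ be the part of $B(p)$ formed by the conflicts given to $p$. From the displayed factor select
\begin{align*}
&u^+\,v^-\,B'(q)\,B'(r)\,y^+\,z^- &&\text{if $p$ is chosen},\\
&B'(p)\,v^+\,u^-\,B'(r)\,y^+\,z^- &&\text{if $q$ is chosen},\\
&B'(p)\,v^+\,y^-\,B'(q)\,u^+\,z^- &&\text{if $r$ is chosen}.
\end{align*}
Each line is a walk from $a$ to $a$ that passes once through each of $u,v,y,z$. The selected walks therefore concatenate to an Euler circuit.

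Conversely, let an Euler circuit $K$ be a subsequence of $W$, and consider one clause. If $K$ began and ended at $u$, it would lie inside the factor of this clause and miss the edges of the other clauses. So $u_a$ and $u_b$ are consecutive in $K$. Any occurrence of $u_a$ is separated from any occurrence of $u_b$ by at least one of $B(p),B(q),B(r)$. Hence $K$ skips one of these three words, and we choose the corresponding position. The choice is consistent because $K$ uses the edges of every conflict.
\end{proof}

\section{Interval-membership-width}\label{sec:width}

Bumpus and Meeks complement their hardness results with an algorithm for the following parameter. We assume that $G$ has an edge and that every edge is active at least once, since otherwise the problem is trivial.

\begin{definition}[\cite{BM}]
Let $F_t=\{e\in E(G):\min\tau(e)\le t\le\max\tau(e)\}$. The \emph{interval-membership-width} of $(G,\tau)$ is $\max_t|F_t|$.
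\end{definition}

The dynamic program below is essentially theirs; as Bals et al.~\cite{Bals} point out, it has a precursor in work of Ben-Dor et al.~\cite{BenDor}. We shorten the analysis by using degree parity in place of a separate bound on the number of possible end vertices.

\begin{theorem}
Whether a temporal graph of lifetime $\Lambda$ and interval-membership-width $w$ is temporally Eulerian can be decided in time $O(w^32^w\Lambda)$.
\end{theorem}

\begin{proof}
The sets $F_t$ can be listed in time $O(w\Lambda)$ by inserting each edge into the sets that contain it. Let $t_0=\min_e\max\tau(e)$. A temporal Euler circuit must start by time $t_0$, so its first edge lies in $F_{t_0}$. It thus suffices to try at most $2w$ start vertices $s$.

Fix $s$, and let $D_t=\{e:\max\tau(e)\le t\}$. Let $L_t$ be the set of pairs $(U,v)$ such that $U\supseteq D_t$ and some temporal walk from $s$ to $v$ uses exactly the edges of $U$, each once, at times at most $t$. Then $L_0=\{(\emptyset,s)\}$, and we must test whether $(E(G),s)\in L_\Lambda$.

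To obtain $L_t$, take each $(U,v)\in L_{t-1}$, together with $(U\cup\{vv'\},v')$ for each edge $vv'\notin U$ active at time $t$, and keep the pairs whose edge set contains $D_t$. Every pair kept clearly belongs to $L_t$. Conversely, deleting the step at time $t$ (if there is one) from a walk witnessing a pair of $L_t$ leaves a witness for a pair of $L_{t-1}$, because an edge active at time $t$ is not in $D_{t-1}$.

Every $(U,v)\in L_t$ satisfies $D_t\subseteq U\subseteq D_t\cup F_t$. Moreover $U$ determines $v$: it is $s$ if all degrees in $U$ are even, and otherwise it is the unique vertex other than $s$ of odd degree in $U$. So $L_t$ can be stored in an array indexed by the at most $2^w$ subsets $U\setminus D_t$ of $F_t$. Each step handles at most $(w+1)2^w$ candidates in time $O(w)$ each. Multiplying by $\Lambda$ steps and $2w$ start vertices gives the bound.
\end{proof}

\section{Discussion}\label{sec:discussion}

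We have derived the hardness of temporal Euler circuits directly from \sat, with all the structural restrictions of~\cite{BM} holding at once. Theorem~\ref{thm:two} is best possible in two respects, unless $\mathrm{P}=\mathrm{NP}$. With one time per edge, the only candidate circuit is found by sorting the edges. With vertex cover number $1$, the graph has no cycle at all.

Our reductions activate one edge per time step, and an Euler circuit repeats no edge. Hence Theorems~\ref{thm:main} and~\ref{thm:two} also hold when the times along a walk need only be non-decreasing. We have not revisited the further results of~\cite{BM} on algorithms for stars, evenly spaced times and reachability.

\end{document}
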